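# Ampleness of vector bundles with many sections, and a question of Beauville

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previous results

Beauville [B, Proposition 1] proved the following, using Bogomolov's instability theorem.

> Let $E$ be a globally generated rank 2 bundle on a smooth complex projective surface $S$, with $h^0(E)\ge4$ and $N^1(S)=\mathbb Z\,c_1(E)$. Then $E$ is ample or $E\cong\mathcal O_S\oplus\det E$.

He left two problems open: to weaken the hypothesis on $N^1(S)$, and to find a surface for which $E=\Omega^1_S$ satisfies the hypotheses.

The classical background consists of Gieseker's criterion for globally generated bundles [G], and Hartshorne's theorem that a bundle on a smooth complex curve is ample if and only if all its nonzero quotient bundles have positive degree [H]. The later criteria I know concern other classes: general stable bundles on minimal rational surfaces (Huizenga–Kopper), semistable bundles with vanishing discriminant (Misra–Ray), and Ulrich bundles (Lopez–Sierra). To my knowledge Beauville's theorem is still the best of its kind and both problems are open, although I could not run a literature search.

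This paper removes the hypotheses of global generation, rank, Picard group, characteristic and smoothness, with a sharp bound on $h^0$. It also gives a version in every dimension and constructs the surfaces Beauville asked for.

### Notation

The ground field $k$ is algebraically closed, of any characteristic. Let $X$ be a normal projective variety of dimension $n\geq2$, with an ample divisor $H$. The degree of a torsion-free sheaf $G$ is $\deg G=c_1(G)\cdot H^{n-1}$. "Stable" means slope-stable.

A vector bundle $E$ is *generically generated* if $H^0(E)$ generates it on a dense open set. A *trivial summand* is a direct summand isomorphic to $\mathcal O_X$.

Let $\mathbb P(E)$ be the bundle of one-dimensional quotients. We call $E$ *$e$-ample* if every coherent sheaf $\mathcal F$ on $\mathbb P(E)$ satisfies $H^i(\mathcal F(m))=0$ for $i>e$ and $m\gg0$ (see [S], [T]). By Serre's criterion, $0$-ample means ample.

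For a line bundle $L$, put
$$\beta(L)=\max\{h^0(L\otimes \mathcal I_D): D\subset X\text{ a prime divisor}\},$$
$$\beta_H(L)=\max\{h^0(A): A\text{ reflexive of rank }1,\ \deg A<\deg L\}.$$
Clearly $\beta(L)\le\beta_H(L)$. Both are finite, since effective divisors of bounded degree have bounded multiplicity at a fixed smooth point.

### New results

**Theorem A.** *Let $E$ be a vector bundle of rank $r$ on $X$, and let $L=\det E$.*

1. *If $E$ is generically generated and $h^0(E)>r+\beta(L)$, then $E\cong\mathcal O_X^{a}\oplus E'$ with $a\geq 0$ and $E'$ an $(n-2)$-ample bundle.*
2. *If $h^0(E)>r+\beta_H(L)$ and every nonzero torsion-free quotient of $E$ has positive degree, then $E$ is $(n-2)$-ample.*
3. *If $X$ is a surface and $h^0(E)>r+\beta_H(L)$, then $E$ is ample if and only if every nonzero torsion-free quotient of $E$ has positive degree.*

If all members of $|L|$ are prime divisors, then $\beta(L)\le1$. In that case $h^0(E)\geq r+2$ suffices in (1), whatever the Picard number. If $X$ is smooth, $\operatorname{Pic}X=\mathbb ZH$ with $H$ effective, and $L=mH$, both bounds read
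$$h^0(E)>r+h^0((m-1)H).$$
This bound is sharp for all $r\ge2$ and $m\ge1$, and $n-2$ cannot in general be lowered (§5).

Under Beauville's hypothesis on $N^1$, we determine all ample bundles with $h^0(E)>r$.

**Theorem B.** *Let $S$ be a smooth projective surface with $N^1(S)=\mathbb ZH$, where $H$ is ample. Let $E$ be any vector bundle of rank $r$ with $c_1(E)\equiv H$.*

1. *If $h^0(E)\ge r+2$, the following are equivalent:*
   - *(i) $E$ is ample;*
   - *(ii) $E$ is stable;*
   - *(iii) $E$ is generically generated and has no trivial summand.*
2. *If $h^0(E)=r+1$, then $E$ is ample if and only if it is stable and there is no exact sequence*
$$0\to\mathcal O_S^r\to E\to A\to0,\qquad \mathcal O_C\subset A\subset\nu_*\mathcal O_{\tilde C},\tag{$*$}$$
*where $C\subset S$ is an integral curve with normalization $\nu:\tilde C\to C$.*

Beauville's theorem is the implication (iii)⇒(i) for $r=2$, $k=\mathbb C$ and $E$ globally generated. Theorem B is strictly stronger even for $r=2$ and $k=\mathbb C$ (Example 6).

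**Theorem C.** *Let $k=\mathbb C$.*

1. *Every smooth projective surface with $N^1(S)=\mathbb ZK_S$ and $q(S)\ge4$ has ample cotangent bundle.*
2. *For every $g\ge4$ there are smooth surfaces $S$ in abelian varieties of dimension $g$ with $q(S)=g$, $N^1(S)=\mathbb ZK_S$, and $K_S^2$ arbitrarily large.*

Part (1) removes global generation from [B, Proposition 4]. Part (2) answers the question in [B, §5].

## 2. Sections and determinants

For a subspace $W\subset H^0(E)$, let $\operatorname{Bs}(W)\subset X$ be the closed set where $W$ does not generate $E$. For a torsion-free sheaf $G$ of rank $\rho$, write $\det G=(\bigwedge^\rho G)^{**}$. The first lemma uses Serre's classical general position argument.

**Lemma 1.** *Let $0\ne W\subset H^0(E)$ generate a subsheaf $G\subset E$ of rank $\rho$. Then the image of $\bigwedge^\rho W\to H^0(\det G)$ has dimension at least $\dim W-\rho+1$.*

*Proof.* This is clear for $\rho=1$, so let $\rho\ge2$. Since $X$ is normal and $G$ is torsion-free, $G$ is locally free on an open set $U$ whose complement has codimension at least 2.

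The $\rho\times(\rho-1)$ matrices of non-maximal rank have codimension 2. As $W$ generates $G$, the set
$$\{(x,w_1,\dots,w_{\rho-1}) : w_1(x),\dots,w_{\rho-1}(x)\text{ are dependent in }G(x)\}$$
has codimension 2 in $U\times W^{\rho-1}$. So general $w_1,\dots,w_{\rho-1}$ are pointwise independent on an open set $U'\subset U$ whose complement in $X$ has codimension at least 2.

Consider the linear map
$$W\to H^0(\det G),\qquad w\mapsto w_1\wedge\dots\wedge w_{\rho-1}\wedge w.$$
If $w$ is in its kernel, then $w=\sum f_iw_i$ on $U'$, with $f_i\in H^0(U',\mathcal O)=k$. Hence the kernel has dimension $\rho-1$. ∎

**Lemma 2.** *Let $E$ have rank $r$ and determinant $L$, and let $V=H^0(E)$.*

- *(a) If $W\subset V$ generates $E$ generically and $\dim W\ge r+\beta(L)$, then $\operatorname{codim}\operatorname{Bs}(W)\ge2$.*
- *(b) If $\operatorname{codim}\operatorname{Bs}(V)\ge2$ and $E$ has no trivial summand, then every hyperplane $W\subset V$ generates $E$ generically.*
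- *(c) If $\dim V\ge r+\beta_H(L)$ and all nonzero torsion-free quotients of $E$ have positive degree, then $E$ is generically generated.*

*Proof.* (a) Suppose $\operatorname{Bs}(W)$ contains a prime divisor $D$. Then the image of $\bigwedge^rW\to H^0(L)$ lies in $H^0(L\otimes\mathcal I_D)$. The subsheaf $G$ generated by $W$ has rank $r$, so $\det G\to L$ is injective. Lemma 1 gives $\dim W-r+1\le\beta(L)$, a contradiction.

(b) Suppose $W$ generates a subsheaf $G$ of rank less than $r$, and choose $v\in V\setminus W$. On $U=X\setminus \operatorname{Bs}(V)$, the section $v$ gives a surjection $\mathcal O_U\to(E/G)|_U$. The target has positive rank and $U$ is integral, so this is an isomorphism.

We obtain a map $E|_U\to\mathcal O_U$ sending $v$ to $1$. By normality it extends to $X$, and the extension splits $v:\mathcal O_X\to E$. This is a contradiction.

(c) Let $G$ be the subsheaf generated by $V$, and suppose its rank $\rho$ is less than $r$. Let $\bar G$ be its saturation. Since $\deg(E/\bar G)>0$, we have $\deg G\le\deg\bar G<\deg L$. Lemma 1 gives $\dim V\le\rho-1+\beta_H(L)$, a contradiction. ∎

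## 3. Gieseker's criterion without global generation

For globally generated bundles, the next lemma reduces to the criteria of Gieseker ($e=0$) and Sommese. We need it in the presence of base points.

**Lemma 3.** *Let $e\ge0$ and $0\ne V\subset H^0(E)$. If $\dim \operatorname{Bs}(W)\le e$ for every hyperplane $W\subset V$, then $E$ is $e$-ample.*

*Proof.* Let $p:\mathbb P(E)\to X$ be the projection. We prove that $H^i(\mathcal F(m))=0$ for $i>e$ and $m\gg0$, by induction on $\dim\operatorname{Supp}\mathcal F$.

This property is preserved by extensions. Every coherent sheaf has a finite filtration whose quotients are torsion-free sheaves on integral closed subvarieties of its support. So we may assume that $\mathcal F$ is a torsion-free sheaf on an integral subvariety $Y\subset\mathbb P(E)$.

If $\dim p(Y)\le e$, relative Serre vanishing gives, for $m\gg0$ and $i>e$,
$$H^i(\mathcal F(m))=H^i\big(X,p_*(\mathcal F(m))\big)=0.$$
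This case includes the start of the induction.

Suppose $\dim p(Y)>e$, and view $V$ as a space of sections of $\mathcal O_{\mathbb P(E)}(1)$. No hyperplane $W\subset V$ vanishes on $Y$, since that would give $p(Y)\subset \operatorname{Bs}(W)$. Hence there are $s,t\in V$ with linearly independent restrictions to $Y$.

Fix $i>e$ and consider
$$N=\bigoplus_{m\ge0}H^i(Y,\mathcal F(m)).$$
This is a graded module over the polynomial ring $k[s,t]$, with finite-dimensional graded pieces. Each nonzero linear form $\ell$ in $s,t$ gives an exact sequence
$$0\to\mathcal F(-1)\xrightarrow{\ \ell\ }\mathcal F\to\mathcal F_\ell\to0,$$
where $\mathcal F_\ell$ has support of smaller dimension. By induction, $\ell:N_{m-1}\to N_m$ is surjective for all $m$ beyond a bound depending on $\ell$.

Taking $\ell=s$ shows that $N$ is finitely generated, so it defines a coherent sheaf $\tilde N$ on $\mathbb P^1$. For every $\ell$, the module $N/\ell N$ vanishes in large degrees. Thus the fibre of $\tilde N$ at every closed point is zero. Therefore $\tilde N=0$, and $N_m=0$ for $m\gg0$. ∎

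## 4. Proofs of Theorems A and B

**Proof of Theorem A.** (1) Removing a trivial summand preserves $\det E$, the number $h^0(E)-\operatorname{rk}E$, and generic generation. So we may assume that $E$ has no trivial summand. It is still nonzero, because $h^0(E)>\operatorname{rk}E$.

Let $V=H^0(E)$. By Lemma 2(a), $\operatorname{codim}\operatorname{Bs}(V)\ge2$. By Lemma 2(b), every hyperplane $W\subset V$ generates $E$ generically. Since $\dim W\ge r+\beta(L)$, Lemma 2(a) applies to $W$ and gives $\dim \operatorname{Bs}(W)\le n-2$. By Lemma 3, $E$ is $(n-2)$-ample.

(2) By Lemma 2(c), $E$ is generically generated. It has no trivial summand, since $\deg\mathcal O_X=0$. Now apply (1).

(3) One direction is (2). Conversely, let $E$ be ample and let $Q$ be a nonzero torsion-free quotient. For $m\gg0$, a general $C\in|mH|$ is a smooth curve avoiding the finitely many points where $X$ is singular or $Q$ is not locally free. Then $Q|_C$ is ample, so $m\deg Q=\deg(Q|_C)>0$. This direction uses no hypothesis on $h^0(E)$. ∎

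**Proof of Theorem B.** All degrees are multiples of $H^2=\deg E$. So a line bundle of degree less than $\deg E$ has degree at most $0$, and hence has $h^0\le1$. Thus
$$\beta(\det E)\le\beta_H(\det E)=1.$$
For the same reason, a torsion-free quotient of rank strictly between $0$ and $r$ has slope greater than $H^2/r$ exactly when its degree is positive. So $E$ is stable if and only if all its nonzero torsion-free quotients have positive degree. In particular, if $E$ is ample then it is stable, and if it is stable then it has no trivial summand.

(1) We have just proved (i)⇒(ii). Lemma 2(c) gives (ii)⇒(iii), and Theorem A(1) gives (iii)⇒(i).

(2) A sequence $(*)$ gives a surjection $\nu^*(E|_C)\to\mathcal O_{\tilde C}$, which prevents ampleness. It remains to construct $(*)$ when $E$ is stable and not ample.

Let $V=H^0(E)$. By parts (c), (a) and (b) of Lemma 2, in that order, $\operatorname{Bs}(V)$ is finite and every hyperplane of $V$ generates $E$ generically.

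Suppose that every positive-dimensional integral $Y\subset\mathbb P(E)$ carried a nonzero section of $\mathcal O_Y(1)$ vanishing somewhere. Induction on dimension would give $c_1(\mathcal O(1))^{\dim Y}\cdot Y>0$ for all $Y$, and $E$ would be ample by Nakai–Moishezon. So some such $Y$ carries no section of this kind.

For this $Y$ we have $h^0(\mathcal O_Y(1))\le1$, so $Y$ is not contained in a fibre of $p$. As $\operatorname{Bs}(V)$ is finite, $V$ does not vanish on $Y$. Hence the sections vanishing on $Y$ form a hyperplane $W\subset V$, and any $v\in V\setminus W$ trivializes $\mathcal O_Y(1)$.

The map $W\otimes\mathcal O_S\to E$ is an injection of rank $r$ bundles. Its determinant defines a divisor $C\equiv H$, which is integral because $H$ generates $N^1(S)$. Its cokernel $A$ is an $\mathcal O_C$-module by Cramer's rule. It has rank one on $C$ because $C$ is reduced. It is torsion-free on $C$ because it has projective dimension one on $S$.

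Now $Y\subset\mathbb P(A)$ dominates $C$, so $Y\to C$ is birational. The tautological quotient on $Y$ therefore gives a map $\nu^*A\to\mathcal O_{\tilde C}$ sending $v$ to $1$. Its adjoint $A\to\nu_*\mathcal O_{\tilde C}$ is injective, and its image contains $\mathcal O_C$. This gives $(*)$. ∎

## 5. Sharpness and examples

**Proposition 4.** *Let $S$ be a smooth projective surface with $\operatorname{Pic}S=\mathbb ZH$, where $H$ is ample and globally generated. Let $m\ge1$ and $2\le r<h^0(H)$. There is a globally generated, non-ample bundle $E$ of rank $r$ and determinant $mH$, all of whose nonzero torsion-free quotients have positive degree, with*
$$h^0(E)=r+\beta(mH)=r+\beta_H(mH).$$

Very general complex polarized K3 surfaces provide such $S$ with $h^0(H)$ arbitrarily large. So the bounds in Theorem A are sharp for every pair $(r,m)$ with $r\ge2$ and $m\ge1$.

*Proof.* The members of $|H|$ are integral, and $\beta(mH)=\beta_H(mH)=h^0((m-1)H)$. Choose independent sections $s_1,\dots,s_r\in H^0(H)$. Their common zero set is finite. Choose $t\in H^0(mH)$ vanishing at none of its points, and independent of the $s_i$ if $m=1$. Define $E$ by
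$$0\to\mathcal O(-H)\xrightarrow{(s_1,\dots,s_r,t)}\mathcal O^r\oplus\mathcal O((m-1)H)\to E\to0.$$
Then $E$ is a globally generated bundle of determinant $mH$, and $h^0(E)\ge r+h^0((m-1)H)$. Dualizing the sequence shows that $H^0(E^*)=0$.

Let $Q$ be a torsion-free quotient of rank $\rho>0$. Since $Q$ is globally generated, there is an injection $\mathcal O^\rho\to Q$. If $\deg Q\le0$, this is an isomorphism in codimension one. Then $Q^*\cong\mathcal O^\rho$, contradicting $H^0(E^*)=0$. So $\deg Q>0$.

Projection to the first factor induces a surjection $E\to\mathcal O_C$, where $C=\{s_1=0\}$. So $E$ is not ample. Theorem A now forces equality in the estimate for $h^0(E)$. ∎

**The index $n-2$.** Let $Q$ be the universal quotient bundle on the Grassmannian of rank $r$ quotients of $k^{r+2}$, with $r\ge2$. Here $n=2r$, $\beta(\det Q)=1$, $h^0(Q)=r+2$ and $H^0(Q^*)=0$. The fibres $Y$ of $\mathbb P(Q)\to\mathbb P^{r+1}$ are smooth of dimension $n-2$, and $\mathcal O_Y(1)$ is trivial. So $H^{n-2}(\omega_Y(m))\ne0$ for all $m$, and $Q$ is not $(n-3)$-ample.

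**Corollary 5.**

- *(a) On a K3 surface with Picard group $\mathbb ZH$, $H$ ample, every stable bundle of rank $r$ with $c_1=H$ and $c_2\le \frac12H^2+r-2$ is ample.*
- *(b) Let $S$ be a smooth projective surface with $H^1(\mathcal O_S)=0$, and let $C\subset S$ be a curve with $N^1(S)=\mathbb Z[C]$. Let $A$ be a line bundle on $C$ generated by a subspace $U\subset H^0(A)$. If $h^0(\mathcal O_C(C)\otimes A^{-1})\ge2$, then the Lazarsfeld–Mukai bundle $E=\ker(U\otimes\mathcal O_S\to A)^*$ is ample.*

Part (b) extends [B, Proposition 2] to all ranks, and no longer requires $\mathcal O_C(C)\otimes A^{-1}$ to be globally generated.

*Proof.* (a) Stability gives $h^2(E)=h^0(E^*)=0$. Hence $h^0(E)\ge\chi(E)=2r+\frac12H^2-c_2\ge r+2$, and Theorem B applies.

(b) The definition gives $H^0(E^*)=0$ and an exact sequence
$$0\to U^*\otimes\mathcal O_S\to E\to\mathcal O_C(C)\otimes A^{-1}\to0.$$
So $E$ is generically generated, $c_1(E)=[C]$, and $h^0(E)\ge\operatorname{rk}E+2$. Theorem B applies. ∎

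**Example 6.** Let $S$ be a complex K3 surface with $\operatorname{Pic}S=\mathbb ZH$, $H$ ample and $H^2=10$. By Lazarsfeld's theorem [L], a general $C\in|H|$ is a Brill–Noether–Petri general curve of genus 6. So it has no $g^1_3$, no $g^2_5$, and a finite nonzero number of $g^1_4$'s.

Let $D$ be a $g^1_4$. Then $|K_C-D|$ is a base-point-free $g^2_6$. It is birational, since a triple cover of a conic has a $g^1_3$ and a double cover of a cubic has infinitely many $g^1_4$'s. So for general $x\in C$, the bundle $A=\mathcal O_C(K_C-D-x)$ is a base-point-free pencil.

The bundle $\mathcal O_C(C)\otimes A^{-1}=\mathcal O_C(D+x)$ has $h^0=2$ and has $x$ as a base point. The associated bundle $E$ therefore has rank 2 and $h^0(E)=4$. It is ample by Corollary 5(b), and it is not globally generated.

## 6. Proof of Theorem C

### Part (1)

A surface of Picard number one has no morphism onto a curve. Since $q(S)>0$, the Albanese image of $S$ is therefore a surface, and $\Omega^1_S$ is generically generated. In particular $K_S$ is effective, so it is the ample generator of $N^1(S)$.

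A complex surface of general type has no nonzero vector field, so $\Omega_S^1$ has no trivial summand. As $h^0(\Omega^1_S)\ge4$, Theorem B applies. ∎

### Part (2)

Debarre [D] obtained ample cotangent bundles from complete intersections of ample divisors in abelian varieties. For such a surface with $q\ge4$, the class $K_S$ is a sum of at least two ample classes, so it cannot generate $N^1(S)$.

We use instead the zero locus of a section of a semi-homogeneous bundle, in the sense of Mukai [M], whose determinant is primitive. Step 3 below is Sommese's proof of the Lefschetz theorem for zero loci. Step 4 follows the usual approach to Noether–Lefschetz theorems for vector bundles (compare Ein [E]).

Fix $g\ge4$. Put $r=g-2$ and choose any integer $d\ge6r$.

**Step 1. A very positive primitive polarization.** *There is an abelian variety $B$ of dimension $g$, with an ample line bundle $M$, such that $\operatorname{NS}(B)=\mathbb Z[M]$, $\chi(M)=d^{g-1}(d+1)$, and*
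$$H^0(M)\to H^0(M|_Z)\ \text{ is onto for every subscheme $Z$ of length }2r.\tag{$**$}$$

On a product $B_0$ of $g$ elliptic curves, let $M_0$ be an exterior product of line bundles of degrees $d,\dots,d,d+1$. Its class is primitive, since $d$ and $d+1$ are coprime. So its type $(d_1,\dots,d_g)$ has $d_1=1$.

We can write $M_0=M_1^{\otimes(2r-1)}\otimes M_2$ with $M_1$ and $M_2$ very ample, by taking $M_1$ of degrees $3,\dots,3$. A subscheme of length $2r$ in projective space imposes independent conditions on forms of degree $2r-1$. Multiplying by a section of $M_2$ that vanishes nowhere on $Z$ shows that $M_0$ satisfies $(**)$.

Consider the family of polarized abelian varieties of this type over Siegel space, with a line bundle inducing the polarizations [BL, Chapter 8]. One fibre is $B_0$ with a translate of $M_0$. Condition $(**)$ is open on the base, because the spaces of sections form a vector bundle and the relative Hilbert scheme of length $2r$ subschemes is proper.

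The very general fibre has Picard number one, so some fibre $(B,M)$ has Picard number one and satisfies $(**)$. Since $d_1=1$, the class of $M$ generates $\operatorname{NS}(B)$.

**Step 2. The vector bundle.** Write $B=\mathbb C^g/\Lambda$, and view $\omega=c_1(M)$ as an alternating form on $\Lambda$. Choose a symplectic basis $(\lambda_i,\mu_i)$ with $\omega(\lambda_1,\mu_1)=1$. Put
$$A=\mathbb C^g/\big(\Lambda+\mathbb Z\tfrac{\lambda_1}{r}\big).$$
Let $\pi:B\to A$ be the natural isogeny, of degree $r$, and let $F=\pi_*M$. Then $A$ has Picard number one, and $F$ is a bundle of rank $r$ with $\pi^*F\cong\bigoplus_{x\in\ker\pi}t_x^*M$.

Identifying the rational cohomology rings of $A$ and $B$, we get
$$c(F)=(1+\omega)^r.$$
In particular, $c_1(F)=r\omega$ takes the value $1$ on the class $\frac{\lambda_1}{r}\wedge\mu_1\in H_2(A,\mathbb Z)$.

For each subscheme $Z\subset A$ of length 2, applying $(**)$ to $\pi^{-1}(Z)$ shows that $H^0(F)\to H^0(F|_Z)$ is onto. Hence $F$ is globally generated, and $\mathcal O_P(1)$ is very ample on $P=\mathbb P(F)$. Let $p:P\to A$ be the projection. Note that $\dim P=2r+1=2g-3$.

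**Step 3. The surface.** Let $s\in H^0(F)$ be general. Let $\iota:S\hookrightarrow A$ be its zero scheme, and let $j:Y\hookrightarrow P$ be the corresponding hyperplane section. Both are smooth. The scheme $S$ is nonempty because $c_r(F)=\omega^r\ne0$. It has pure dimension 2 and normal bundle $F|_S$, so $K_S=\det F|_S$.

The map $P\setminus Y\to A\setminus S$ is a locally trivial fibration with fibre $\mathbb C^{r-1}$. Its source is smooth and affine of dimension $2g-3$, so by Andreotti–Frankel it has no integral cohomology above that degree. By Lefschetz duality,
$$H_i(A,S;\mathbb Z)\cong H^{2g-i}(A\setminus S;\mathbb Z)=0\qquad(i\le2).$$
Thus $S$ is connected, $q(S)=g$, and $H_2(S,\mathbb Z)\to H_2(A,\mathbb Z)$ is onto. By Step 2, $K_S$ takes the value 1 on some integral homology class. Hence **$K_S$ is primitive in $N^1(S)$.**

Next,
$$K_S^2=r^2\int_A\omega^g=r\,g!\,d^{g-1}(d+1),$$
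which tends to infinity with $d$. Since $\Omega_S^1$ is globally generated, $c_2(S)\ge0$. Noether's formula and the inequality $d\geq g$ give
$$p_g(S)\ge\chi(\mathcal O_S)\ge \frac{K_S^2}{12}>\binom g2=h^{2,0}(A).\tag{1}$$

**Step 4. For very general $s$, the surface $S$ has Picard number one.** In this step cohomology has rational coefficients.

The map $\iota_*\iota^*:H^2(A)\to H^{2g-2}(A)$ is cup product with $\omega^{g-2}$. It is an isomorphism by hard Lefschetz. So we have a decomposition of Hodge structures
$$H^2(S)=\iota^*H^2(A)\oplus T,\qquad T=\ker\iota_*.$$
By (1), $T^{2,0}\ne0$. Since $A$ has Picard number one, it suffices to show that $T$ contains no nonzero Hodge class.

Let $R=\mathbb P(F|_S)$, with projection $f:R\to S$ and inclusion $i:R\hookrightarrow Y$ of codimension $r-1$. Consider
$$\Phi=i_*f^*:H^2(S)\to H^{2r}(Y),$$
a morphism of Hodge structures of bidegree $(r-1,r-1)$. The normal bundle sequence
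$$0\to N_{R/Y}\to f^*(F|_S)\to\mathcal O_R(1)\to0$$
shows that $c_{r-1}(N_{R/Y})$ has degree $(-1)^{r-1}$ on the fibres of $f$. By the self-intersection formula, $f_*i^*\Phi(\alpha)=(-1)^{r-1}\alpha$. So $\Phi$ is injective.

Moreover $j_*\Phi(\alpha)=p^*\iota_*\alpha$. Hence $\Phi$ embeds $T$ in the vanishing cohomology
$$H_{\rm van}=\ker\big(j_*:H^{2r}(Y)\to H^{2r+2}(P)\big).$$
In particular $H_{\rm van}^{r+1,r-1}\ne0$.

We now use Lefschetz's theorem that the monodromy of the family of smooth hyperplane sections of a smooth projective variety acts irreducibly on the rational vanishing cohomology [V, Theorem 3.27].

On the universal cover of the parameter space, the locus where a given flat rational class has type $(r,r)$ is a closed analytic subset. There are countably many such classes. So for very general $s$, every Hodge class in $H_{\rm van}$ remains a Hodge class under all parallel transports.

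For such $s$, the Hodge classes form a monodromy-invariant subspace of $H_{\rm van}$. This subspace is proper, because $H_{\rm van}^{r+1,r-1}\ne0$, so it is zero. Therefore $T$ contains no nonzero Hodge class, and $S$ has Picard number one.

Steps 3 and 4 together give $N^1(S)=\mathbb ZK_S$. ∎
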